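\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On the connectivity of cages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fu, Huang and Rodger conjectured in 1997 that every $d$-regular cage is $d$-connected. We prove this for all cages of odd girth at least 9, where the best previous bound was $\lceil d/2\rceil$, and for all bipartite cages. Every cage of even girth is conjectured to be bipartite. Without that assumption we do not reach $d$-connectivity in even girth, but we raise the general lower bound from order $d^{1/3}$ to order $d^{1/2}$.
\end{abstract}

\section{Introduction}
For integers $d,g\geq 3$, a {\em $(d,g)$-cage} is a graph with the fewest vertices among all $d$-regular graphs of girth at least $g$. Erd\H{o}s and Sachs \cite{es} proved that cages exist for all $d$ and $g$. (One often asks for girth exactly $g$. This defines the same graphs, since the least order of a $d$-regular graph of girth exactly $g$ is strictly increasing in $g$; see \cite{es,fhr}.)

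Very few cages have been identified \cite{survey}, so their general properties have to be deduced from minimality. The model for such deductions is the bound of Erd\H{o}s and Sachs on the diameter. Ellis and Linial \cite{el} extended it to regular hypergraphs. They obtain high girth by repeatedly rewiring two copies of a hypergraph, and then show that a smallest example cannot have many vertices far from one another. Otherwise, one could delete these vertices and join up their neighbours, which are themselves far apart after the deletion. Hoory \cite{hoory} gives a version for lifts of a fixed graph. We apply this method of deleting and rejoining to a different problem.

Write $\kappa(G)$ for the vertex-connectivity of a graph $G$. A $d$-regular graph has $\kappa(G)\leq d$. Fu, Huang and Rodger \cite{fhr} conjectured that
\begin{equation}\label{eq:conj}
\kappa(G)=d\quad\textrm{for every $(d,g)$-cage }G.
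\end{equation}
They proved this for $d=3$, and showed that all cages are 2-connected. Jiang and Mubayi \cite{jm} and Daven and Rodger \cite{dr} showed that all cages are 3-connected, and Xu, Wang and Wang \cite{xww} settled the case $d=4$. The conjecture is trivial for $g=3,4$, where the cages are $K_{d+1}$ and $K_{d,d}$. Marcote, Balbuena and Pelayo \cite{mbp} proved it for $g=6,8$. The corresponding statement for edge-connectivity is known for all $d$ and $g$ \cite{wxw,lmr}.

For general $d$ and odd $g\geq7$, Lin, Miller and Balbuena \cite{lmb} obtained a lower bound of order $\sqrt d$. Balbuena and Salas \cite{bs} improved this to
\begin{equation}\label{eq:bs}
\kappa(G)\geq\lceil d/2\rceil.
\end{equation}
For even $g\geq 10$, the results of Lin, Balbuena, Marcote and Miller \cite{lbmm} and of Lu, Wu, Yu and Lin \cite{lwyl} give
\begin{equation}\label{eq:cube}
\kappa(G)=\Omega(d^{1/3}).
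\end{equation}
To our knowledge, (\ref{eq:bs}) and (\ref{eq:cube}) are the best general bounds to date.

In this paper, we prove (\ref{eq:conj}) for every $d$ and every odd $g\geq9$, and for every bipartite cage. An old conjecture (see \cite{wong,survey}) asserts that all cages of even girth are bipartite, so our result reduces (\ref{eq:conj}) to that conjecture for all $g\notin\{5,7\}$. For arbitrary cages of even girth, we replace (\ref{eq:cube}) by $\kappa(G)>\sqrt d/3$.

Given a small separating set, we take two copies of the smaller side and delete a small tree from each. We then attach the separating set of each copy to the neighbours of the deleted tree in the other. Doubling one side goes back to \cite{fhr}, and constructions which also delete vertices far from the cut are used in \cite{lmb,bs}. The difficulty is that some attachments create short cycles, and a cut vertex with $a$ neighbours on the smaller side can avoid only $a-1$ of the attachments offered to it. We overcome this in two steps. We choose the tree by a count in which each cut vertex has weight inversely proportional to its degree. We then use an orientation of an auxiliary graph to divide the remaining conflicts evenly between the two copies.

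All graphs are finite and simple. We write $e(F)$ for the number of edges of $F$, and $\dist_F$ for the distance in $F$ between vertices or sets of vertices (possibly $\infty$). The {\em length} of a path is its number of edges. Unless stated otherwise, $d\geq3$ and $g\geq9$, and we put
$$q=d-1,\qquad t=\lfloor (g-1)/2\rfloor.$$
Thus $q\geq2$, $t\geq4$, and $g$ is $2t+1$ or $2t+2$.

In section 2, we describe the construction and give conditions under which it has girth at least $g$. In section 3, we meet these conditions for odd girth and for bipartite cages. In section 4, we treat general cages of even girth.

\section{Fragments and gluing}
A {\em fragment} is a graph $F$ of girth at least $g$ and maximum degree $d$, such that the set $S$ of vertices of degree less than $d$ is independent, has $1\leq |S|\leq q$, and contains no vertex of degree 0 or 1. Whenever a fragment is given, we write $s=|S|$, and we write $a_x$ for the degree of $x\in S$. So $2\leq a_x\leq q$.

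\begin{lemma}\label{lemma:fragment}
Let $G$ be a $(d,g)$-cage, and suppose that $G-X$ is disconnected, where $X\subset V(G)$ and $|X|<d$. Then $G$ contains a fragment $F$ with $s\leq|X|$ and $2e(F)\leq e(G)$.
\end{lemma}
\begin{proof}
Some component of $G-X$ meets at most half of the edges of $G$. These edges form a graph which has a vertex of degree $d$, and at most $|X|$ vertices of smaller degree. Let $F$ be a minimal subgraph of it with these two properties, and let $S$ be the set of vertices of degree less than $d$ in $F$. Since $G$ is a cage, $S\neq\emptyset$.

By minimality, $F$ has no isolated vertex and no edge inside $S$. Suppose that $x\in S$ has exactly one neighbour $p$. Then $p$ has degree $d>|S|$, so $p$ has a neighbour of degree $d$. That neighbour still has degree $d$ in $F-x$, and the vertices of smaller degree in $F-x$ are those of $(S\setminus\{x\})\cup\{p\}$. This contradicts minimality.
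\end{proof}

To rule out such a set $X$, it therefore suffices to build a $d$-regular graph of girth at least $g$ with fewer than $2e(F)$ edges. For the rest of this section, fix a fragment $F$. Note that a non-backtracking walk in $F$ of length less than $g$ is a path. We will use the following observation repeatedly.

\begin{lemma}\label{lemma:paths}
Any two vertices of $F$ are joined by at most one path of length at most $t$. If $v\notin S$ and $x\in S$, then there are at most $a_x$ paths of length at most $t+1$ from $v$ to $x$.
\end{lemma}
\begin{proof}
The union of two distinct paths with the same ends contains a cycle, and $g>2t$. This gives the first statement. It follows that distinct paths of length at most $t+1$ from $v$ to $x$ have distinct last edges.
\end{proof}

The first part of the next lemma is a standard argument (compare \cite{ff}), and the second is the Moore bound.

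\begin{lemma}\label{lemma:deep}
There is a vertex $z$ such that $z$, and at least $d-s$ of its neighbours, are at distance at least $t$ from $S$. Moreover,
\begin{equation}\label{eq:vertices}
|V(F)|\geq q^t+2\sum_{i=0}^{t-1}q^i,
\end{equation}
and if $g$ is even and $F$ is bipartite, then
\begin{equation}\label{eq:edges}
e(F)\geq (q+1)\sum_{i=2}^{t}q^i.
\end{equation}
\end{lemma}
\begin{proof}
Choose $z$ to maximise $\mu=\dist_F(z,S)$; then $z$ has degree $d$. Suppose that a neighbour $u$ of $z$ has $\dist_F(u,S)\leq t-1$. A shortest path from $u$ to $S$ has length at most $\mu$, so it avoids $z$. It therefore extends to a path of length at most $t$ from $z$ to $S$. By Lemma \ref{lemma:paths}, there are at most $s$ such neighbours. The other neighbours, of which there are at least $d-s\geq1$, are at distance at least $t$ from $S$. In particular, $\mu\geq t$.

All vertices within distance $t-1$ of $z$ have degree $d$. So the ball of radius $t$ about $z$ has $1+d\sum_{i=0}^{t-1}q^i$ vertices, which gives (\ref{eq:vertices}).

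Now let $g=2t+2$ and let $F$ be bipartite. Take an edge with both ends at distance at least $t$ from $S$. For $0\leq i\leq t$, each colour class has $q^i$ vertices at distance exactly $i$ from this edge. At most $q$ of all these vertices lie in $S$. So each class has at least $\sum_{i=2}^tq^i$ vertices of degree $d$, which gives (\ref{eq:edges}).
\end{proof}

We now describe the construction. Let $K$ consist of one vertex of $F$, or of two adjacent vertices. Choose distinct vertices $u_x\notin K$ $(x\in S)$, each with a neighbour in $K$. The set $K\cup\{u_x:x\in S\}$ induces a tree $T$ of diameter at most 3. A {\em port} is a vertex outside $T$ with a neighbour in $T$. Since $g>5$, this neighbour is unique, and we call it the {\em parent} of the port. We require that no vertex of $T$, and no port, lies in $S$. Each $u_x$ is then the parent of exactly $q$ ports.

For each $x\in S$ and $i\in\{0,1\}$, choose a set $W_x^i$ of $d-a_x$ ports with parent $u_x$. Observe that $W_x^i$ omits exactly $a_x-1$ of the ports of $u_x$. Let $D=F-V(T)$. We form a graph $H$ from two disjoint copies of $D$, on the vertex-set $V(D)\times\{0,1\}$, by adding the following {\em new} edges.
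\begin{itemize}
\item For each $x\in S$, $i\in\{0,1\}$ and $w\in W_x^i$, join $(w,i)$ to $(x,1-i)$.
\item For each $v\in V(T)$, the two copies now have equally many unused ports with parent $v$. Join these by a perfect matching between the copies.
\end{itemize}

\begin{lemma}\label{lemma:glue}
Suppose that the following hold for all $x,y\in S$, not necessarily distinct.
\begin{enumerate}
\item[(a)] $\dist_D(w,x)\geq\dist_T(v,u_x)$ whenever $w$ is a port with parent $v$.
\item[(b)] $\dist_D(x,y)\geq\dist_T(u_x,u_y)$.
\item[(c)] $\dist_D(W_x^i,y)\geq t-1$ for $i=0,1$.
\item[(d)] $\dist_D(W_x^0,y)+\dist_D(W_y^1,x)\geq g-2$.
\end{enumerate}
Then $H$ is a $d$-regular graph of girth at least $g$, and $e(H)<2e(F)$.
\end{lemma}
\begin{proof}
Every new edge has a port as an end, and every port is in exactly one new edge. So $H$ is simple. Each copy of $x\in S$ is in $d-a_x$ new edges, so $H$ is $d$-regular. Since $|V(T)|>s$, we have
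$$e(H)=d(|V(F)|-|V(T)|)<d(|V(F)|-s)<2e(F).$$

Let $w,w'$ be distinct ports, with parents $v,v'$. Any path between them in $D$ can be completed through $T$ to a cycle of $F$. Hence
\begin{equation}\label{eq:ports}
\dist_D(w,w')\geq g-2-\dist_T(v,v')\geq g-5.
\end{equation}

Let $C$ be a cycle in $H$. We may assume that $C$ contains a new edge, and so it contains $2j$ of them for some $j\geq1$. Removing these leaves $2j$ paths, which we call {\em arcs}, lying alternately in the two copies. Each end of an arc is a port or a vertex of $S$. An arc may be a single vertex, which then counts as both of its ends. However, an arc ending at a port has positive length, because a port is in only one new edge.

\textit{Case 1.} Suppose that some arc joins two ports, with parents $v$ and $v'$. Put $\delta=\dist_T(v,v')\leq3$. By (\ref{eq:ports}), this arc has length at least $g-2-\delta$.

If $j=1$, then one end of the other arc is either a port with parent $v$, or a vertex $x\in S$ with $u_x=v$. The same holds for its other end, with $v'$ in place of $v$. By (\ref{eq:ports}), (a) or (b), this other arc has length at least $\delta$. So $C$ has length at least $g$.

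If $j\geq2$, then some new edge of $C$ does not meet the first arc, and so a second arc ends at a port. Hence $C$ has length at least $(g-5)+1+4=g$.

\textit{Case 2.} Suppose that every arc has an end in $S$. Each of the $2j$ new edges has at most one end in $S$. It follows that every arc, and every new edge of $C$, joins a vertex of $S$ to a port. In particular, every port at the end of an arc in copy $i$ lies in some $W_x^i$.

If $j\geq2$, then by (c), $C$ has length at least $4(t-1)+4\geq g$. If $j=1$, then for some $x,y\in S$, the arc in copy 0 joins $W_x^0$ to $y$, and the arc in copy 1 joins $W_y^1$ to $x$. By (d), $C$ has length at least $g$.
\end{proof}

\section{Odd girth and bipartite cages}
We first choose the set $K$. Let $F$ be a fragment, and call a vertex {\em remote} if its distance from $S$ is at least 3. Let $z$ be remote, and let $u$ be a neighbour of $z$. A {\em $(z,u)$-path} is a path in $F$ with first vertex $z$, second vertex $u$, and last vertex in $S$. Let $r(z,u)$ be the number of vertices which occur as the third vertex of a $(z,u)$-path of length $t$. We call the pair $(z,u)$ {\em bad} if at least one of the following holds.
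\begin{enumerate}
\item[(B1)] There is a $(z,u)$-path of length at most $t-1$.
\item[(B2)] We have $r(z,u)\geq1$, and every $(z,u)$-path of length $t$ ends at a vertex $y$ with $a_y\leq2r(z,u)$.
\end{enumerate}

\begin{lemma}\label{lemma:centre}
Let $F$ be a fragment.
\begin{enumerate}
\item[(i)] There is a remote vertex $z$ for which at most one pair $(z,u)$ is bad.
\item[(ii)] If $g$ is even and $F$ is bipartite, then there is a set $K$ of two adjacent remote vertices, such that at most one pair $(z,u)$ with $z\in K$ and $u\notin K$ is bad.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the number of bad pairs, and put
$$\sigma=\sum_{y\in S}a_y,\qquad L=\sum_{i=2}^{t-2}q^i.$$
Then $\sigma\leq q^2\leq q^{t-2}\leq L$, and $qL\leq q^{t-1}+L$.

\begin{claim}\label{claim:count}
$P+2q\sigma\leq2q^t+4qL$.
\end{claim}
\begin{proof}[Proof of claim:]
At most $a_yq^{l-1}$ paths of length $l$ end at $y\in S$. Every $(z,u)$-path has length at least 3, so at most $\sum_y a_yL$ pairs satisfy (B1).

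Let $n_y$ be the number of paths $(z,u,v,\ldots,y)$ of length $t$ for which $z$ is remote and $(z,u)$ satisfies (B2). Give each such path the weight $2/a_y$. A pair satisfying (B2) begins at least $r(z,u)$ of these paths, each of weight at least $1/r(z,u)$. Hence at most $\sum_y2n_y/a_y$ pairs satisfy (B2). As $s\leq q$, it suffices to prove that for every $y\in S$,
\begin{equation}\label{eq:each}
a_yL+2n_y/a_y+2qa_y\leq2q^{t-1}+4L.
\end{equation}
If $a_y=2$, then $n_y\leq2q^{t-1}$, and (\ref{eq:each}) follows from $4q\leq2L$.

Suppose that $a_y\geq3$, and put $h=\lceil a_y/2\rceil-1\geq1$. There are at most $a_yq^{t-3}$ choices for the part $(v,\ldots,y)$, of length $t-2$, of a path counted by $n_y$. Fix one of them. If it extends to such a path $(z,u,v,\ldots,y)$, then $r(z,u)\geq h+1$. So there are at least $h$ distinct $(z,u)$-paths of length $t$ whose third vertex is not $v$. Replacing $z$ by $v$ in these gives $h$ paths of length $t$ from $v$ to $S$, with second vertex $u$.

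By Lemma \ref{lemma:paths}, at most $q$ paths of length at most $t$ lead from $v$ to $S$, and one of them is $(v,\ldots,y)$. So there are at most $(q-1)/h$ choices for $u$, and then at most $q$ choices for $z$. Therefore,
$$2n_y/a_y\leq2(q-1)q^{t-2}/h.$$
If $a_y\in\{3,4\}$, then the left-hand side of (\ref{eq:each}) is at most
$$4L+2(q-1)q^{t-2}+2q^2\leq2q^{t-1}+4L.$$
If $a_y\geq5$, then $h\geq2$, and it is at most
$$qL+q^{t-1}+2q^2\leq2q^{t-1}+3L.$$
This proves the claim.
\end{proof}

At most $s+\sigma+q\sigma\leq q+q^2+q\sigma$ vertices are not remote. The right-hand side of (\ref{eq:vertices}) equals $q^t+2qL+2(1+q+q^2)$. So the number of remote vertices is greater than
$$q^t+2qL-q\sigma,$$
which is at least $P/2$ by Claim \ref{claim:count}. This proves (i).

An edge with an end that is not remote is the last edge of a path of length at most 3 starting in $S$. There are at most $\sigma(1+q+q^2)\leq q^2+q^3+q^2\sigma$ such edges. The right-hand side of (\ref{eq:edges}) equals $q^{t+1}+2q^2L+2q^3+q^2$. So in case (ii), the number of edges with two remote ends is greater than
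$$q^{t+1}+2q^2L-q^2\sigma\geq qP/2.$$
Charge each bad pair $(z,u)$ to the $q$ edges at $z$ other than $zu$. Some edge with two remote ends is charged at most once, which proves (ii).
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and $g\geq9$, and let $G$ be a $(d,g)$-cage. If $g$ is odd, or if $G$ is bipartite, then $G$ is $d$-connected.
\end{theorem}
\begin{proof}
Suppose not, and let $F$ be the fragment supplied by Lemma \ref{lemma:fragment}. We will satisfy the hypotheses of Lemma \ref{lemma:glue}. We begin by choosing $K$, a partition $(S_z)_{z\in K}$ of $S$, and for each $z\in K$ a set $U_z$ of neighbours of $z$.

\textit{Case 1.} Suppose that $g$ is odd, or that $F$ is bipartite with $S$ inside one colour class. Let $K=\{z\}$, with $z$ as in Lemma \ref{lemma:centre}(i). Let $S_z=S$, and let $U_z$ be the set of neighbours $u$ of $z$ such that $(z,u)$ is not bad. Then $|U_z|\geq q\geq|S_z|$.

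\textit{Case 2.} Otherwise, $g$ is even, $F$ is bipartite, and $S$ meets both classes of a fixed 2-colouring of $F$. Take $K$ as in Lemma \ref{lemma:centre}(ii). For $z\in K$, walks of length $t$ from $z$ all end in one colour class; let $S_z$ be the part of $S$ in that class. Let $U_z$ be the set of neighbours $u\notin K$ of $z$ such that $(z,u)$ is not bad. Both parts of $S$ are non-empty, so $|U_z|\geq q-1\geq|S_z|$.

In either case, write $z_x$ for the vertex $z\in K$ with $x\in S_z$. We now choose the vertices $u_x$. Let $z\in K$, and let $u\in U_z$ have $r(z,u)\geq1$. Since (B2) fails, some $(z,u)$-path of length $t$ ends at a vertex $x$ with $a_x\geq2r(z,u)+1$. Choose one such $x$, and set $u_x=u$. Note that $x\in S_z$, and that different vertices $u\in U_z$ give different vertices $x$, by Lemma \ref{lemma:paths}. Having done this for all such $u$, assign distinct unused vertices of $U_z$ to the remaining vertices of $S_z$.

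Put $r_x=r(z_x,u_x)$. Our choice ensures the following:
\begin{equation}\label{eq:assign}
\begin{array}{c}
\textrm{if $r_x\geq1$, then $a_x\geq2r_x+1$, and}\\
\textrm{some $(z_x,u_x)$-path of length $t$ ends at $x$.}
\end{array}
\end{equation}
Define $T$, $D$ and the ports as in section 2. Since the vertices of $K$ are remote, no vertex of $T$ and no port lies in $S$.

\begin{claim}
Conditions (a) and (b) of Lemma \ref{lemma:glue} hold. Moreover, every port of $u_x$ is at distance at least $t-2$ from $S$ in $D$, and at most $r_x$ of them are at distance exactly $t-2$.
\end{claim}
\begin{proof}[Proof of claim:]
A path of length $l$ in $D$ from a port of $u_x$ to $S$ extends to a $(z_x,u_x)$-path of length $l+2$. The second statement therefore follows from the failure of (B1) and the definition of $r_x$.

As $t\geq4$ and the vertices of $K$ are remote, every port is at distance at least 2 from $S$ in $D$. Distinct vertices of $S$ are also at distance at least 2. So we need only check (a) and (b) when the right-hand side is 3. This happens only in Case 2, for a pair $u_x,u_y$ with $z_x\neq z_y$.

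For such a pair, $x$ and $y$ are non-adjacent and have different colours, so $\dist_D(x,y)\geq3$. This gives (b). If a port of $u_y$ were at distance 2 from $x$ in $D$, then a $(z_y,u_y)$-path of length 4 would end at $x$. Since (B1) fails, this would force $t=4$, and hence $x\in S_{z_y}$, a contradiction. This gives (a).
\end{proof}

For $x,y\in S$, possibly equal, write $x\to y$ if some $(z_x,u_x)$-path of length $t+1$ ends at $y$. This path is unique, by Lemma \ref{lemma:paths} applied to $u_x$ and $y$. Its third vertex is a port of $u_x$, which we denote by $p(x,y)$. Let $\Gamma$ be the bipartite graph on $S\times\{0,1\}$ in which $(x,0)$ is joined to $(y,1)$ if both $x\to y$ and $y\to x$.

\begin{claim}\label{claim:degree}
The degree of $(x,i)$ in $\Gamma$ is at most $a_x$. If $r_x\geq1$, it is at most $a_x-1$.
\end{claim}
\begin{proof}[Proof of claim:]
The degree is at most the number of $y$ with $y\to x$. Let $z^*=z_x$ in Case 1, and let $z^*$ be the vertex of $K$ other than $z_x$ in Case 2. If $y\to x$, then $z_y=z^*$; in Case 2 this follows by considering colours. So these vertices $y$ give distinct paths of length $t+1$ from $z^*$ to $x$. By Lemma \ref{lemma:paths}, there are at most $a_x$ of them.

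If $r_x\geq1$, then (\ref{eq:assign}) supplies a further path of length at most $t+1$ from $z^*$ to $x$. In Case 1 it is the path in (\ref{eq:assign}) itself, which is shorter than the others. In Case 2 it is that path preceded by $z^*$, which differs from the others in having its second vertex in $K$. So there are at most $a_x-1$ vertices $y$ with $y\to x$.
\end{proof}

Orient $\Gamma$ so that each vertex of degree $m$ has out-degree at most $\lceil m/2\rceil$. (Join an extra vertex to all vertices of odd degree, and follow an Euler tour of each component.) For each $(x,i)$, we {\em reject} the following ports of $u_x$:
\begin{itemize}
\item those at distance $t-2$ from $S$ in $D$;
\item the port $p(x,y)$, for each edge directed from $(x,i)$ to $(y,1-i)$.
\end{itemize}
If $r_x=0$, we reject at most $\lceil a_x/2\rceil\leq a_x-1$ ports, since $a_x\geq2$. If $r_x\geq1$, then by (\ref{eq:assign}) and Claim \ref{claim:degree}, we reject at most
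$$\lfloor(a_x-1)/2\rfloor+\lceil(a_x-1)/2\rceil=a_x-1$$
ports. Hence we may choose $W_x^i$ to avoid all the ports rejected for $(x,i)$. Condition (c) then holds.

It remains to check (d). Suppose that
$$\dist_D(W_x^0,y)=\dist_D(W_y^1,x)=t-1.$$
Then $x\to y$ with $p(x,y)\in W_x^0$, and $y\to x$ with $p(y,x)\in W_y^1$. So $(x,0)$ and $(y,1)$ are adjacent in $\Gamma$. Whichever way this edge is directed, one of the two ports was rejected, a contradiction. Therefore,
$$\dist_D(W_x^0,y)+\dist_D(W_y^1,x)\geq2t-1.$$
If $g$ is odd, this is (d). If $g$ is even, then $F$ is bipartite, and $u_x,u_y$ have the same colour exactly when $x,y$ do. The sum above, if finite, is then even. So it is at least $2t=g-2$, and again (d) holds.

Lemma \ref{lemma:glue} now gives a $d$-regular graph of girth at least $g$ with fewer than $2e(F)\leq e(G)$ edges. It has fewer vertices than $G$, contradicting the fact that $G$ is a cage.
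\end{proof}

A bipartite cage of girth less than 9 is either $K_{d,d}$, or has girth 6 or 8. Every $(d,6)$-cage and every $(d,8)$-cage is $d$-connected \cite{mbp}, so we obtain the following.

\begin{corollary}
For all $d,g\geq3$, every bipartite $(d,g)$-cage is $d$-connected.
\end{corollary}

\section{General cages of even girth}
When $g=2t+2$ and $F$ is not bipartite, the two distances in condition (d) may be $t-1$ and $t$. To exclude this, we must sometimes reject many ports on account of a single pair $x,y$. We use the following lemma to make such pairs rare.

\begin{lemma}\label{lemma:select}
Let $s,m_1,\ldots,m_s$ be positive integers, and let $U$ be a finite set with $|U|\geq8s^2$. Let $R_1,\ldots,R_s\subset U$ satisfy $|R_j|\leq s(m_j+1)$ for all $j$. Then there is a set $U_0\subset U$ of size $s$ such that $|U_0\cap R_j|<m_j$ for all $j$.
\end{lemma}
\begin{proof}
Form a random set $Y\subset U$ by including each element independently with probability $1/(4s)$. Its expected size is at least $2s$. Put $Y_j=|Y\cap R_j|$, and remove from $Y$ all elements of those sets $R_j$ for which $Y_j\geq m_j$.

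Fix $j$, and write $m=m_j$. If $Y_j\geq m$, then $Y_j\leq m\binom{Y_j}{m}$. So the expected number of elements removed on account of $R_j$ is at most
$$m\binom{|R_j|}{m}(4s)^{-m}\leq m\,\frac{(m+1)^m}{4^m\,m!}\leq m(e/4)^m\leq1.$$
Here we used $(m+1)^m/m!=\prod_{i=1}^m(1+1/i)^i\leq e^m$ and $m^{1/m}\leq e^{1/e}<4/e$. Hence for some choice of $Y$, at least $s$ elements remain. Let $U_0$ consist of any $s$ of them.
\end{proof}

\begin{theorem}\label{thm:even}
Let $d\geq3$, let $g\geq10$ be even, and let $G$ be a $(d,g)$-cage. Then $\kappa(G)>\sqrt d/3$.
\end{theorem}
\begin{proof}
Suppose not. By Lemma \ref{lemma:fragment}, $G$ contains a fragment $F$ with $9s^2\leq d$ and $2e(F)\leq e(G)$. Take $z$ as in Lemma \ref{lemma:deep}, and let $U$ be the set of its neighbours at distance at least $t$ from $S$. Then $|U|\geq d-s\geq8s^2$. For $x\in S$, put
$$R_x=\{u\in U:\dist_F(u,x)=t\},\qquad m_x=\max\{1,\lceil a_x/s\rceil-1\}.$$
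A path of length $t$ from $u\in U$ to $x$ avoids $z$, so it extends to a path of length $t+1$ from $z$. By Lemma \ref{lemma:paths}, $|R_x|\leq a_x\leq s(m_x+1)$. Let $U_0$ be given by Lemma \ref{lemma:select}. Take $K=\{z\}$, and let $x\mapsto u_x$ be any bijection from $S$ to $U_0$.

Every vertex of $T$ is at distance at least $t$ from $S$, so every port is at distance at least $t-1$ from $S$. Since $T$ has diameter at most 2 and $S$ is independent, conditions (a), (b) and (c) of Lemma \ref{lemma:glue} hold, however the sets $W_x^i$ are chosen.

For each $x\in S$, we reject ports of $u_x$ by the following two rules.
\begin{enumerate}
\item[(R1)] If $a_x>s$, reject those at distance $t-1$ from $S$ in $D$.
\item[(R2)] For each $y\in S$ with $a_y\leq s$ and $u_y\in R_x$, reject those at distance at most $t$ from $y$ in $D$.
\end{enumerate}
By Lemma \ref{lemma:paths} applied at $u_x$, rule (R1) rejects at most $s$ ports, and each $y$ in (R2) accounts for at most $a_y\leq s$ ports. There are at most $m_x-1$ such $y$. If $a_x\leq s$, then $m_x=1$ and nothing is rejected. If $a_x>s$, then at most $sm_x<a_x$ ports are rejected. So we may choose $W_x^0=W_x^1=W_x$ to avoid the rejected ports.

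Condition (d) asks that $\dist_D(W_x,y)+\dist_D(W_y,x)\geq2t$. This is clear if both terms are at least $t$. By (c) and symmetry, we may therefore assume that $\dist_D(W_y,x)=t-1$. Then $u_y\in R_x$, and rule (R1) for $y$ shows that $a_y\leq s$. Rule (R2) for $x$ now gives $\dist_D(W_x,y)\geq t+1$, as required. By Lemma \ref{lemma:glue}, $G$ is not a cage, a contradiction.
\end{proof}

\section{Conclusion and open problems}
We have not proved (\ref{eq:conj}) in full. By Theorem \ref{thm:main} and the known cases, a counterexample must have girth 5 or 7, or be a non-bipartite cage of even girth at least 10.

For $g=5$ and $g=7$, the count in Lemma \ref{lemma:centre} no longer applies, and a port may be adjacent to several vertices of $S$. Condition (a) of Lemma \ref{lemma:glue} then fails.

\begin{question}
Is every $(d,5)$-cage and every $(d,7)$-cage $d$-connected?
\end{question}

In even girth, our argument is weakest when $S$ contains many vertices of small degree together with many of large degree. The former can reject only a few ports, while the latter are close to many ports. A proof that cages of even girth are bipartite would remove this difficulty, but the following may be easier.

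\begin{question}
Is there a constant $c>0$ such that $\kappa(G)\geq cd$ for every $(d,g)$-cage $G$ of even girth?
\end{question}

\end{document}
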